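\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\depth}{depth}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title[Separators and ACM points]{A short proof that the inclusion property implies the arithmetically Cohen-Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Favacchio and Migliore: a finite subset of $\PP^m\times\PP^n$ with the $(\star)$-property, or equivalently the inclusion property, is arithmetically Cohen-Macaulay (ACM). The proof rests on one exact sequence, which is checked by evaluating forms at points. It works for any number of factors, and so it also proves their conjecture that the inclusion property always implies the ACM property. The same sequence leads to a characterization of the ACM sets of points in $\PP^m\times\PP^1$.
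\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite set of points in $\PP^{a_1}\times\dots\times\PP^{a_n}$. Its coordinate ring has dimension $n$, but the depth can be as small as $1$. One would like to recognize from the position of the points when the two numbers agree, that is, when $X$ is arithmetically Cohen-Macaulay (ACM).

In $\PP^1\times\PP^1$ the ACM sets are those with the $(\star)$-property (see \cite{GV1} Theorem 4.3, and Definition \ref{star} below). Guardo and Van Tuyl showed that this property is still sufficient in $\PP^1\times\PP^{a_2}$ (\cite{GV1} Theorem 4.5). Favacchio, Guardo and Migliore \cite{FGM} introduced the related \emph{inclusion property} and showed that it is sufficient in $(\PP^1)^n$. Favacchio and Migliore then proved that in every $\PP^{a_1}\times\PP^{a_2}$ the two properties coincide and imply the ACM property (\cite{FM} Theorem 3.7 and Corollary 3.8; we use the numbering of the arXiv version).

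Their proof is the only one we know of. It arranges $X$ as a union of rectangles, and treats one rectangle as a tensor product of Cohen-Macaulay rings. A first induction computes the ideal of $X$, using sheaf cohomology to see that a certain sum of ideals is saturated. A second induction inserts this formula in a Mayer-Vietoris sequence and takes cohomology again.

In Section \ref{sec:inclusion} we give a simpler proof (Theorem \ref{main} and Corollary \ref{starACM}). We remove the smallest level set of $X$, and observe that what remains is cut out on $X$ by a single form. The depth lemma then finishes the induction. No rectangles, generators of $I_X$, saturation or cohomology are needed. The number of factors plays no role either, so the argument also proves \cite{FM} Conjecture 3.10, that the inclusion property implies the ACM property in every multiprojective space.

The form in question is a \emph{separator} of least degree for a point of $\PP^{a_1}$, a notion due to Orecchia \cite{O}, and we use it as in Newton interpolation. The exact sequence that a separator gives when one \emph{point} is removed from an ACM set appears in \cite{GV2} Section 3. Level sets are used in \cite{GV1}, \cite{FGM} and \cite{FM} Proposition 3.2 when $a_1=1$, where they are cut out by hyperplanes. Separators of sets with the $(\star)$-property are studied in \cite{LLHNN} Section 5, where the ACM property is quoted from \cite{FM}. Our contribution is the observation that, for any $a_1$, one separator of least degree removes a whole level set.

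Section \ref{sec:P1} is not needed for the main theorem. There we show that, in $\PP^m\times\PP^1$, the hypothesis that our proof really uses is also necessary (Theorem \ref{char}). The results of \cite{FM} on generic points in this space follow by counting (Corollary \ref{generic}), and we obtain a counterexample to \cite{FM} Conjecture 4.12.

\section{Preliminaries}\label{sec:prelim}

Let $k$ be any field. Points have coordinates in $k$, and we fix a coordinate vector for each point so that polynomials can be evaluated there. For $n\ge2$ we write
\[
S=k[x]=k[\PP^{a_1}],\qquad T=k[y]=k[\PP^{a_2}\times\dots\times\PP^{a_n}],\qquad R=k[x,y],
\]
where $x$ and $y$ stand for the two lists of variables. A \emph{form} is a multihomogeneous polynomial, and its \emph{$x$-degree} is its degree in the variables of $S$. The ideal $I_X$ of a finite set $X$ is generated by the forms vanishing on $X$, and $X$ is \emph{ACM} if $R/I_X$ is Cohen-Macaulay. Depth is taken with respect to the ideal of all the variables, and shifts refer to total degree.

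We use three elementary facts.

\begin{itemize}
\item[(A)] A nonempty finite set in a product of $n$ projective spaces has a coordinate ring of dimension $n$, so it is ACM exactly when the depth is at least $n$. In a single projective space this always holds, because the ring is reduced of dimension one.

\item[(B)] If $0\to M'\to M\to M''\to0$ is an exact sequence of finitely generated graded modules, then $\depth M\ge\min\{\depth M',\depth M''\}$ (\cite{BH} Proposition 1.2.9).

\item[(C)] If $P\in\PP^{a_1}$ and $Y\subset\PP^{a_2}\times\dots\times\PP^{a_n}$ is a finite ACM set, then $P\times Y$ is ACM. Indeed, in coordinates where $P=[1,0,\dots,0]$, the ring $R/I_{P\times Y}$ is the polynomial ring $(T/I_Y)[x_0]$.
\end{itemize}

\begin{definition}
Let $Z\subset\PP^{a_1}$ be finite and let $P\notin Z$. A form $f\in S$ \emph{separates $P$ from $Z$} if it vanishes on $Z$ but not at $P$. Such forms exist: for each point of $Z$ take a linear form vanishing there but not at $P$, and multiply. We denote their least degree by $\delta(P,Z)$. In particular $\delta(P,\emptyset)=0$.
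\end{definition}

\section{The inclusion property and the ACM property}\label{sec:inclusion}

We recall the inclusion property from \cite{FM}. After permuting the factors we may assume that the distinguished one is the first.

\begin{definition}\label{inclusion}
Let $X\subset\PP^{a_1}\times\dots\times\PP^{a_n}$ be a nonempty finite set, and let $P_1,\dots,P_t$ be the distinct points of its projection to $\PP^{a_1}$. Write
\[
X=X_1\cup\dots\cup X_t,\qquad X_i=P_i\times Y_i,\qquad Y_i\subset\PP^{a_2}\times\dots\times\PP^{a_n}.
\]
The $X_i$ are the \emph{level sets} of $X$. The set $X$ has the \emph{inclusion property} if every $Y_i$ is ACM and, after renumbering, $Y_1\supseteq Y_2\supseteq\dots\supseteq Y_t$.
\end{definition}

\begin{theorem}\label{main}
Every finite set $X\subset\PP^{a_1}\times\dots\times\PP^{a_n}$ with the inclusion property is ACM.
\end{theorem}

\begin{proof}
Let $Y_1\supseteq\dots\supseteq Y_t$. Each level set is ACM by (C). So let $t\ge2$, and assume by induction on $t$ that $X'=X_1\cup\dots\cup X_{t-1}$ is ACM.

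Let $f\in S$ be a form of least degree, say $d$, that separates $P_t$ from $\{P_1,\dots,P_{t-1}\}$. Scale it so that $f(P_t)=1$, and let $\ell\in S$ be a linear form with $\ell(P_t)=1$. By (A) and (B), it suffices to show that the sequence
\begin{equation}\label{ses}
0\longrightarrow (R/I_{X_t})(-d)\xrightarrow{\ \cdot f\ } R/I_X\longrightarrow R/I_{X'}\longrightarrow0
\end{equation}
is exact. The form $f$ vanishes on $X'$ and at no point of $X_t$. Hence the first map is well defined and injective, and the composition is zero. It remains to show that every form $F\in I_{X'}$ lies in $I_X+(f)$. Let $a$ be its $x$-degree.

\begin{itemize}
\item Suppose $a\ge d$. The form $F-f\,\ell^{a-d}F(P_t,y)$ vanishes on $X'$ because $F$ and $f$ do, and on $X_t$ because $f(P_t)=\ell(P_t)=1$. Thus $F\in I_X+(f)$.

\item Suppose $a<d$, and let $Q\in Y_t$. Since $Q$ lies in every $Y_i$, the form $F(x,Q)\in S_a$ vanishes at $P_1,\dots,P_{t-1}$. By the minimality of $d$ it also vanishes at $P_t$. Thus $F$ vanishes on $X_t$, and $F\in I_X$. \qedhere
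\end{itemize}
\end{proof}

For two factors the hypothesis can be stated in terms of pairs of points.

\begin{definition}\label{star}
A finite set $X\subset\PP^{a_1}\times\PP^{a_2}$ has the \emph{$(\star)$-property} if, whenever it contains $P\times Q$ and $P'\times Q'$, it contains at least one of $P\times Q'$ and $P'\times Q$.
\end{definition}

\begin{corollary}[\cite{FM} Theorem 3.7]\label{starACM}
Every finite set $X\subset\PP^{a_1}\times\PP^{a_2}$ with the $(\star)$-property is ACM.
\end{corollary}

\begin{proof}
Two points $P_i\times Q$ and $P_j\times Q'$ of $X$ violate $(\star)$ exactly when $Q\in Y_i\setminus Y_j$ and $Q'\in Y_j\setminus Y_i$. So $(\star)$ says that the sets $Y_i\subset\PP^{a_2}$ form a chain. They are ACM by (A), and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
We did not need generators for $I_X$, but the same subtraction produces them. Let $Y_1\supseteq\dots\supseteq Y_t$, put $Z_j=\{P_1,\dots,P_{j-1}\}$, and let $f_j$ be a form of least degree separating $P_j$ from $Z_j$. Then
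\[
I_X=f_1I_{Y_1}R+\dots+f_tI_{Y_t}R+I_{Z_{t+1}}R.
\]
Indeed, each summand vanishes on $X$. Conversely, let $F\in I_X$ be a form, and let $j$ be the first index for which the polynomial $F(P_j,y)\in I_{Y_j}$ is nonzero. Some coefficient of $F$, viewed as a polynomial in $y$, separates $P_j$ from $Z_j$, so $F$ has $x$-degree at least $\deg f_j$. Subtracting a multiple of $f_jF(P_j,y)$ as above makes $F(P_i,y)=0$ for all $i\le j$. After at most $t$ steps all the coefficients lie in $I_{Z_{t+1}}$.

The summands still vanish on $X$ if $f_j$ is replaced by the whole ideal $I_{Z_j}$. After dropping redundant terms, this gives the formula of \cite{FM} Theorem 3.6.
\end{remark}

\section{ACM sets of points in $\PP^m\times\PP^1$}\label{sec:P1}

In this section $k$ is infinite, $S=k[x_0,\dots,x_m]$ and $T=k[y_0,y_1]$. The factors are in the opposite order to that of \cite{FM} Section 4, because we take level sets over the points of $\PP^m$.

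\begin{notation}\label{not}
Let $X\subset\PP^m\times\PP^1$ be as in Definition \ref{inclusion}, numbered in any way such that $|Y_1|\ge\dots\ge|Y_t|$. For $1\le j\le t$ we set
\[
Z_j=\{P_i\mid i<j\}\qquad\text{and}\qquad Z'_j=\{P_i\mid i<j,\ Y_i\supseteq Y_j\}.
\]
Clearly $\delta(P_j,Z'_j)\le\delta(P_j,Z_j)$. The inclusion property says that $Z'_j=Z_j$ for all $j$.
\end{notation}

\begin{theorem}\label{char}
With Notation \ref{not}, $X$ is ACM if and only if $\delta(P_j,Z'_j)=\delta(P_j,Z_j)$ for all $j$.
\end{theorem}

\begin{proof}
Assume that the equalities hold. They are inherited by $X'=X\setminus X_t$, and we repeat the proof of Theorem \ref{main}. Only the case $a<d$ changes. There $F(x,Q)$ vanishes on $Z'_t$, and hence at $P_t$, because $a<d=\delta(P_t,Z'_t)$. So $X$ is ACM.

Conversely, assume that $M=R/I_X$ is Cohen-Macaulay. Choose coordinates so that $x_0$ and $y_0$ take the value $1$ at all points of $X$. Then $x_0^t,y_0$ is a homogeneous system of parameters of $M$, and hence a regular sequence. Write $I_{Y_i}=(G_i)$, so that $\deg G_i=|Y_i|$. Fix $a\ge0$ and set
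\[
E_a=\{(f(P_1),\dots,f(P_t))\mid f\in S_a\}\subseteq k^t,\qquad U=k^t/E_a.
\]
Let $u_i\in U$ be the class of the $i$-th unit vector $e_i$. We first construct a convenient basis of $E_a$.

The map $F\mapsto(F(P_i,y))_i$ identifies the part $M_a$ of $M$ of $x$-degree $a$ with the $T$-submodule of $\bigoplus_iT/(G_i)$ generated by $E_a$. Under these identifications multiplication by $x_0$ becomes inclusion. Since $E_{a+t}=k^t$, we get
\[
M_{a+t}/x_0^tM_a\cong(T\otimes_kU)/K,\qquad\text{where } K=\sum_{i=1}^tT\,G_iu_i.
\]
Multiplication by $y_0$ is injective on this module. By the Auslander-Buchsbaum formula its projective dimension over $T$ is at most one, so $K$ is free.

Let $D$ be the set of indices $j$ such that $G_ju_j\notin\sum_{i>j}T\,G_iu_i$. Since $\deg G_t\le\dots\le\deg G_1$, the elements $G_ju_j$ with $j\in D$ generate $K$ minimally, so they are a basis of $K$. In particular the $u_j$ with $j\in D$ are linearly independent. For $i\notin D$ we can write
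\[
G_iu_i=\sum_{j\in D}H_{ij}G_ju_j,\qquad\text{with } H_{ij}\in T \text{ and } H_{ij}=0\text{ for }j<i.
\]
Evaluating at a point where $G_i\ne0$ gives $u_i=\sum_{j\in D}c_{ij}u_j$ with $c_{ij}\in k$. Comparing coefficients then gives $c_{ij}G_i=H_{ij}G_j$. So if $c_{ij}\neq 0$, then $i<j$ and $G_j$ divides $G_i$. That is,
\begin{equation}\label{support}
c_{ij}\ne0\quad\Longrightarrow\quad P_i\in Z'_j.
\end{equation}
Moreover the $u_j$ with $j\in D$ are a basis of $U$, so the vectors
\[
v_i=e_i-\sum_{j\in D}c_{ij}e_j\qquad(i\notin D)
\]
are a basis of $E_a$.

Now fix $j$, take $a=\delta(P_j,Z'_j)$, and let $f\in S_a$ separate $P_j$ from $Z'_j$. The vector of values of $f$ is $\sum_{i\notin D}f(P_i)v_i$. If $j$ were in $D$, then (\ref{support}) would give $f(P_j)=-\sum_{i\notin D}c_{ij}f(P_i)=0$. So $j\notin D$. By (\ref{support}), the first nonzero entry of $v_j$ is the $j$-th. Thus $v_j$ is the vector of values of a form of degree $a$ separating $P_j$ from $Z_j$, and $\delta(P_j,Z_j)\le a$.
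\end{proof}

We now specialize to generic points, using the invariants of \cite{FM}.

\begin{notation}
Let $N_1$ be the number of indices $i$ with $Y_i=Y_1\cup\dots\cup Y_t$. These are the first $N_1$ indices. Put $N_0=t-N_1$ and
\[
\mathcal D(X)=\bigcup_{l\in\mathbb Z}\left\{r\in\mathbb Z\ \Big|\ \binom lm\le r\le\binom{l+1}m-N_0\right\},
\]
where $\binom lm=0$ for $l<m$. Thus $N_1\in\mathcal D(X)$ if and only if none of the numbers $\dim_kS_d=\binom{m+d}m$, $d\ge 0$, lies strictly between $N_1$ and $t$.
\end{notation}

\begin{corollary}[\cite{FM} Theorems 4.9 and 4.11]\label{generic}
Assume that $P_1,\dots,P_t$ are generic, in the sense that any $r$ of them impose $\min\{r,\dim_kS_d\}$ independent conditions on $S_d$, for all $r$ and $d$.
\begin{itemize}
\item[(i)] If $N_1\in\mathcal D(X)$, then $X$ is ACM.
\item[(ii)] The converse holds if $X$ does not have the inclusion property and $|Y_i|=1$ for all $i>N_1$.
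\end{itemize}
\end{corollary}

\begin{proof}
For $Z\subseteq Z_j$, genericity shows that $\delta(P_j,Z)$ is the least $d$ with $\dim_kS_d>|Z|$. So, by Theorem \ref{char}, $X$ fails to be ACM if and only if
\begin{equation}\label{gap}
|Z'_j|<\dim_kS_d<j\qquad\text{for some $j\le t$ and some $d$.}
\end{equation}
If $j\le N_1$ then $|Z'_j|=j-1$, and otherwise $|Z'_j|\ge N_1$. Hence (\ref{gap}) implies $N_1<\dim_kS_d<t$, which proves (i).

For (ii), suppose that $s=\dim_kS_d$ satisfies $N_1<s<t$. The one-point sets $Y_{N_1+1},\dots,Y_t$ are not all equal, because the inclusion property fails. Number them so that $Y_s\ne Y_{s+1}$. Then (\ref{gap}) holds with $j=s+1$, and $X$ is not ACM.
\end{proof}

Conjecture 4.12 of \cite{FM} asserts that (ii) remains true without the hypothesis $|Y_i|=1$. The next example shows that it does not.

\begin{example}
Take generic points $P_1,\dots,P_4\in\PP^2$, distinct points $Q_1,Q_2,Q_3\in\PP^1$, and
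\[
Y_1=\{Q_1,Q_2,Q_3\},\quad Y_2=\{Q_1,Q_2\},\quad Y_3=\{Q_1,Q_3\},\quad Y_4=\{Q_1\}.
\]
The resulting set $X$ of eight points does not have the inclusion property. We have $Z'_j=Z_j$ for $j\ne3$, and $\delta(P_3,\{P_1\})=\delta(P_3,\{P_1,P_2\})=1$. So $X$ is ACM by Theorem \ref{char}. However, $\dim_kS_1=3$ lies strictly between $N_1=1$ and $t=4$, so $N_1\notin\mathcal D(X)$.
\end{example}

\begin{thebibliography}{9}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem{FGM} G. Favacchio, E. Guardo and J. Migliore, \emph{On the arithmetically Cohen-Macaulay property for sets of points in multiprojective spaces}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2811--2825.

\bibitem{FM} G. Favacchio and J. Migliore, \emph{Multiprojective spaces and the arithmetically Cohen-Macaulay property}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 583--597; arXiv:1707.07417.

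\bibitem{GV1} E. Guardo and A. Van Tuyl, \emph{ACM sets of points in multiprojective space}, Collect. Math. \textbf{59} (2008), 191--213; arXiv:0707.3138.

\bibitem{GV2} E. Guardo and A. Van Tuyl, \emph{Separators of points in a multiprojective space}, Manuscripta Math. \textbf{126} (2008), 99--113; arXiv:0707.3139.

\bibitem{LLHNN} T. N. K. Linh, L. N. Long, N. T. Hoa, N. T. P. Nhi and P. T. T. Nhan, \emph{The K\"ahler different of a set of points in $\PP^m\times\PP^n$}, arXiv:2107.02231.

\bibitem{O} F. Orecchia, \emph{Points in generic position and conductors of curves with ordinary singularities}, J. London Math. Soc. (2) \textbf{24} (1981), 85--96.

\end{thebibliography}

\end{document}
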